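# A short proof of Minamoto's structure theorems for DG-injective resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minamoto extended to commutative DG rings both Bass's structure theorem for minimal injective resolutions and the structure theorem for dualizing complexes. We give a short proof of both. It rests on one observation: the terms of a minimal inf-injective resolution of $M$ are the lifts of the nonzero terms of the ordinary minimal injective resolution of $\operatorname{RHom}_R(H^0(R),M)$. We also deduce Minamoto's criterion for the cohomology algebra to be Gorenstein.

## 1. Statements

### Setting

Let $R$ be a graded-commutative DG ring with $R^{>0}=0$. As in [M1], a connective DG ring is replaced by its truncation. Put $H=H(R)$ and $A=H^0\ne0$. We assume that $R$ is *piecewise Noetherian*: $A$ is Noetherian and each $H^n$ is a finite $A$-module. We do not assume that $H$ is bounded or that odd elements square to zero.

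Complexes of $A$-modules are DG $R$-modules through $R\to A$. We write $\operatorname{Ext}^n_R(X,M)=\operatorname{Hom}_{\mathsf D(R)}(X,M[n])$, and $\inf M$ for the lowest degree in which $M$ has cohomology. The subscript in $\mathsf D_f$ means that each cohomology module is finite over $A$.

For an injective $A$-module $E$, let $\widetilde E$ be its injective envelope over $R^0$, and put
$$G(E)=\operatorname{Hom}_{R^0}(R,\widetilde E).$$
For $\mathfrak p\in\operatorname{Spec}A$, let $E(\mathfrak p)$ be the injective envelope of $A/\mathfrak p$ over $A$, and put $E_R(\mathfrak p)=G(E(\mathfrak p))$. The *Bass numbers* of $M$ are
$$\mu^n(\mathfrak p,M)=\dim_{\kappa(\mathfrak p)}\operatorname{Ext}^n_{R_\mathfrak p}(\kappa(\mathfrak p),M_\mathfrak p),$$
where we localize at the preimage of $\mathfrak p$ in $R^0$.

A *minimal inf-injective (ifij) resolution* of $M\in\mathsf D^+(R)$ is a sequence of exact triangles
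$$M_i\xrightarrow{f_i}I_i\to M_{i+1}\to M_i[1]\qquad(i\ge0,\ M_0=M)$$
such that, with $b_i=\inf M_i$, the term $I_i$ has the form $G(E_i)[-b_i]$ and $H^{b_i}(f_i)$ is an injective envelope. The resolution stops if $M_i=0$. Minamoto writes $I_{-i}$ for our $I_i$.

The module $M$ has *injective concentration* $[u,v]$ if $\operatorname{RHom}_R(-,M)$ sends $\mathsf D^{[r,s]}$ into $\mathsf D^{[u-s,v-r]}$ for all $-\infty\le r\le s\le\infty$. Its *injective dimension* $\operatorname{id}M$ is the least possible value of $v-u$.

An object $D\in\mathsf D_f(R)$ is *dualizing* if $\operatorname{id}D<\infty$ and $R\to\operatorname{RHom}_R(D,D)$ is an isomorphism. Testing the concentration on $R$ shows that $D\in\mathsf D^+(R)$. For local $(A,\mathfrak m,k)$, depth means the cohomological depth of [M1]:
$$\operatorname{depth}D=\inf\operatorname{RHom}_R(k,D)-\inf D.$$

### The theorems

**Theorem A** [M1, Theorem 1.1]. *Let $I_\bullet$ be a minimal ifij resolution of $M\in\mathsf D^+(R)$. For each nonzero term put $n_i=i+\inf I_i$. Then $\mu^n(\mathfrak p,M)=0$ unless $n$ is one of the $n_i$, and*
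$$I_i\cong\bigoplus_{\mathfrak p}E_R(\mathfrak p)^{\oplus\mu^{n_i}(\mathfrak p,M)}[-\inf I_i].$$

**Theorem B** [M1, Theorem 1.2]. *Let $D$ be dualizing, with minimal ifij resolution $I_\bullet$. Then $I_\bullet$ has finite length $e$, and $A$ is catenary of finite dimension $d$. If $A$ is local, then:*

1. *$\inf I_i=\inf D$ for $0\le i\le e$;*
2. *$e=\operatorname{id}D=\operatorname{depth}D=d$;*
3. *$I_i\cong\bigoplus_{\dim A/\mathfrak p=d-i}E_R(\mathfrak p)[-\inf D]$.*

The remaining theorem of the introduction of [M1], on Gorenstein cohomology algebras, is stated and proved in §5.

### Previous work and what is new

For ordinary rings, Theorem A is due to Bass [B] and Theorem B to Grothendieck [RD, Chapter V]. For DG rings, the only proof I know is Minamoto's, which rebuilds the classical theory over $R$.

The functor
$$F=\operatorname{RHom}_R(A,-):\mathsf D(R)\to\mathsf D(A)$$
is a familiar tool. Yekutieli showed that it preserves dualizing objects [Y, Proposition 7.5]. Shaul showed that it detects injective DG modules and injective dimension [S]. The new point is that it determines every term of the minimal resolution.

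Call a bounded-below complex $J$ of injective $A$-modules *minimal* if the cocycles $Z^n$ are essential in $J^n$ for every $n$.

**Transfer Theorem.** *Let $M\in\mathsf D^+(R)$, and let $J$ be a minimal complex isomorphic to $FM$ in $\mathsf D(A)$. Let $n_0<n_1<\cdots$ be the degrees of its nonzero terms. Then the nonzero terms of any minimal ifij resolution of $M$ are exactly*
$$I_i\cong G(J^{n_i})[i-n_i].$$

This explains the index $i+\inf I_i$: the sequence $\inf I_i$ jumps exactly where $J$ has a gap. It also makes the following parts of the original proof unnecessary:

- the formula for Ext in terms of an ifij resolution [M2, Lemma 3.20];
- the theorem relating ifij length to injective dimension [M2, Theorem 3.21], and the Bass-number criterion for injective dimension;
- the localization of DG injectives, of injective dimension and of dualizing DG modules;
- the residue-field characterization of dualizing DG modules;
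- the DG form of Bass's lemma on adjacent primes, and its corollary on jumps.

No result of [M1], [M2], [S] or [Y] is assumed below. Nor are the ring cases of Theorems A and B.

### Background

Besides the formalism of derived categories, §§2–4 use three standard facts.

**(S1)** The standard truncations form a t-structure on $\mathsf D(R)$ with heart $\operatorname{Mod}A$. Thus for $X\in\mathsf D^{\le0}$ and $Y\in\mathsf D^{\ge0}$ we have $\operatorname{Ext}^{<0}_R(X,Y)=0$ and $\operatorname{Ext}^0_R(X,Y)=\operatorname{Hom}_A(H^0X,H^0Y)$.

**(S2)** (Matlis; see [Mat, §18].) Direct sums of injective $A$-modules are injective, and localization preserves injective envelopes. Every injective $E$ is a direct sum of modules $E(\mathfrak p)$, with multiplicities $\dim_{\kappa(\mathfrak p)}\operatorname{Hom}_{A_\mathfrak p}(\kappa(\mathfrak p),E_\mathfrak p)$. Elements outside $\mathfrak p$ act invertibly on $E(\mathfrak p)$, each element of $E(\mathfrak p)$ is killed by a power of $\mathfrak p$, and $\operatorname{Hom}_A(A/\mathfrak p,E(\mathfrak p))=\kappa(\mathfrak p)$.

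**(S3)** Every object of $\mathsf D^+(A)$ is isomorphic to a minimal complex. Indeed, take a bounded-below injective resolution $J$. For $n$ increasing, write $J^n=E\oplus U$ with $E$ an injective envelope of $Z^n$, and divide by the acyclic subcomplex $U\to\partial U$.

## 2. Proof of the Transfer Theorem

The following lemma is known [M2, S]. We include its proof.

**Lemma 1.** *Let $E$ be an injective $A$-module and $X\in\mathsf D(R)$.*

*(a) There is a natural isomorphism $\operatorname{Ext}^n_R(X,G(E))\cong\operatorname{Hom}_A(H^{-n}X,E)$. In particular, $H(G(E))\cong\operatorname{Hom}_A(H,E)$ and $FG(E)\cong E$. For $n=0$ the isomorphism is $f\mapsto H^0(f)$.*

*(b) If $X\in\mathsf D^{\ge b}$, the natural map $H^n(FX)\to H^n(X)$ is bijective for $n\le b$.*

*Proof.* (a) Evaluation at $1$ gives $\operatorname{Hom}_R(X,G(E))=\operatorname{Hom}_{R^0}(X,\widetilde E)$. The $n$-th cohomology of this complex is $\operatorname{Hom}_{R^0}(H^{-n}X,\widetilde E)$. So $G(E)$ is K-injective, and this complex computes Ext.

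The largest $A$-submodule of $\widetilde E$ is an essential extension of the injective module $E$, so it equals $E$. Hence every map $H^{-n}X\to\widetilde E$ lands in $E$. For the two special cases, take $X=R$ and $X=A$.

(b) The cone of $FX\to X$ is $\operatorname{RHom}_R(\tau^{<0}R,X)$, which lies in $\mathsf D^{\ge b+1}$ by (S1). ∎

*Proof of the Transfer Theorem.* A nonzero minimal complex has nonzero cohomology in the degree of its first nonzero term. By Lemma 1(b), it follows that $J=0$ if and only if $M=0$, and that otherwise $b:=\inf M$ equals $n_0$.

Apply $F$ to $f_0:M\to I_0=G(E)[-b]$. By Lemma 1(a) we obtain a morphism $J\to E[-b]$. As $E$ is injective, it is represented by a chain map, that is, by a homomorphism $\varphi:J^b\to E$.

By Lemma 1(b), the restriction of $\varphi$ to $Z^b=H^b(J)$ is identified with $H^b(f_0)$, which is an injective envelope. The inclusion $Z^b\subset J^b$ is also an injective envelope. Hence $\varphi$ is an isomorphism, and $Ff_0$ is isomorphic to the projection $J\to J^b[-b]$. Taking cones gives
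$$I_0\cong G(J^b)[-b],\qquad FM_1\cong J^{>b}[1],$$
where $J^{>b}$ is the subcomplex formed by the terms of degree greater than $b$.

The complex $J^{>b}[1]$ is again minimal, with nonzero terms in degrees $n_1-1,\,n_2-1,\dots$. The theorem follows by induction on $i$. ∎

## 3. Proof of Theorem A

All the dévissage needed for Theorems A and B is contained in one application of the usual way-out argument (compare [RD, I.7] and [Y]).

**Lemma 2.** *Let $X\in\mathsf D^-_f(R)$ and $M\in\mathsf D^+(R)$. Write $(-)^*=\operatorname{RHom}_R(-,M)$.*

*(a) The map $\operatorname{Ext}^n_R(X,M)_\mathfrak p\to\operatorname{Ext}^n_{R_\mathfrak p}(X_\mathfrak p,M_\mathfrak p)$ is bijective.*

*(b) If $M\in\mathsf D_f(R)$, then $\operatorname{Ext}^n_R(X,M)$ is finite over $A$.*

*(c) If $M$ is dualizing, then $X\to X^{**}$ is an isomorphism.*

*Proof.* All three claims hold for $R$. They therefore hold for every $P$ built from $R$ by finitely many shifts and cones.

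Map a shifted finite free module to $X$, surjectively on the top cohomology. The cone is again in $\mathsf D_f^-$, and its top cohomology lies in a lower degree. Repeating this gives, for every $s$, a triangle $P\to X\to C\to P[1]$ with $P$ as above and $C\in\mathsf D^{\le-s}$.

By (S1), both $C^*$ and $\operatorname{RHom}_{R_\mathfrak p}(C_\mathfrak p,M_\mathfrak p)$ lie in $\mathsf D^{\ge s+\inf M}$. If $M$ has concentration $[u,v]$, then also $C^{**}\in\mathsf D^{\le v-s-\inf M}$. So in any fixed cohomological degree we may replace $X$ by $P$, once $s$ is large. ∎

*Proof of Theorem A.* Choose a minimal complex $J\cong FM$. For every complex $Y$ of $A$-modules, adjunction gives an isomorphism in $\mathsf D(R)$:
$$\operatorname{RHom}_R(Y,M)\cong\operatorname{Hom}_A(Y,J).\tag{1}$$
Consider the socle complex
$$V(\mathfrak p)=\operatorname{Hom}_A(A/\mathfrak p,J)_\mathfrak p=\operatorname{Hom}_{A_\mathfrak p}(\kappa(\mathfrak p),J_\mathfrak p).$$
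Its differential is zero, because the essential submodule $Z^n_\mathfrak p\subset J^n_\mathfrak p$ contains the socle. (This is Bass's observation.) Now (1), Lemma 2(a) and (S2) give
$$\mu^n(\mathfrak p,M)=\dim_{\kappa(\mathfrak p)}\operatorname{Ext}^n_R(A/\mathfrak p,M)_\mathfrak p=\dim_{\kappa(\mathfrak p)} V(\mathfrak p)^n,\qquad J^n\cong\bigoplus_\mathfrak pE(\mathfrak p)^{\oplus\mu^n(\mathfrak p,M)}.\tag{2}$$

Next, $G$ preserves direct sums. Indeed, Lemma 1(a) supplies a morphism $\bigoplus G(E_\alpha)\to G(\bigoplus E_\alpha)$, which on $H^{-n}$ is the canonical map
$$\textstyle\bigoplus\operatorname{Hom}_A(H^n,E_\alpha)\to\operatorname{Hom}_A(H^n,\bigoplus E_\alpha).$$
This map is bijective because $H^n$ is finite.

By the Transfer Theorem, the nonzero terms of $J$ lie exactly in the degrees $n_i=i+\inf I_i$, and $I_i\cong G(J^{n_i})[-\inf I_i]$. Substituting (2) proves the theorem. ∎

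## 4. Proof of Theorem B

Keep the notation of §3, with $M=D$. Let $[u,v]$ be a finite injective concentration of $D$. Then $\operatorname{Ext}^n_R(A/\mathfrak p,D)=0$ for $n\notin[u,v]$, so $J$ lies in degrees $[u,v]$ by (2). In particular, $I_\bullet$ has finite length.

**Step 1. Each $E(\mathfrak p)$ occurs exactly once in $J$.**

This is the dimension count of [RD, V.3.4]. Put $K=\operatorname{Hom}_A(A/\mathfrak p,J)\cong(A/\mathfrak p)^*$. It is a bounded complex, and its cohomology is finite by Lemma 2(b). By (1) and Lemma 2(c), the total cohomology of $\operatorname{Hom}_A(K,J)$ is $A/\mathfrak p$.

Localize at $\mathfrak p$, using Lemma 2(a) for the ring $A$. Since $K_\mathfrak p=V(\mathfrak p)$, the complex
$$\operatorname{Hom}_{A_\mathfrak p}(V(\mathfrak p),J_\mathfrak p)=\operatorname{Hom}_{\kappa(\mathfrak p)}(V(\mathfrak p),V(\mathfrak p))$$
has total cohomology $\kappa(\mathfrak p)$. Its differential is zero, so $V(\mathfrak p)$ has total dimension one. By (2), this is the claim. Write $n(\mathfrak p)$ for the degree in which $E(\mathfrak p)$ occurs.

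**Step 2. If $\mathfrak p\subsetneq\mathfrak q$ have no prime between them, then $n(\mathfrak q)=n(\mathfrak p)+1$.**

By (S2), $\operatorname{Hom}_A(A/\mathfrak p,E(\mathfrak r))_\mathfrak q=0$ unless $\mathfrak p\subseteq\mathfrak r\subseteq\mathfrak q$. So, as a graded module, $K_\mathfrak q$ has just two summands: $\kappa(\mathfrak p)$ in degree $n(\mathfrak p)$, and a $\mathfrak q$-power torsion module $T$ in degree $n(\mathfrak q)$.

Any $x\in\mathfrak q\setminus\mathfrak p$ acts invertibly on $\kappa(\mathfrak p)$. Hence there is no nonzero map $T\to\kappa(\mathfrak p)$, and by Nakayama's lemma $\kappa(\mathfrak p)$ is not finite over $A_\mathfrak q$. But $K_\mathfrak q$ has finite cohomology. Its differential must therefore be nonzero, and it must go from $\kappa(\mathfrak p)$ to $T$. This proves the claim.

**Step 3. Conclusion.**

Every saturated chain of primes from $\mathfrak p$ to $\mathfrak q$ has length $n(\mathfrak q)-n(\mathfrak p)\le v-u$. So $A$ is catenary and $d=\dim A$ is finite.

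Now let $(A,\mathfrak m,k)$ be local. Then $n(\mathfrak p)=n(\mathfrak m)-\dim A/\mathfrak p$, and $\dim A/\mathfrak p$ takes exactly the values $0,\dots,d$. So $J$ is nonzero in exactly $d+1$ consecutive degrees. The first of them is $b=\inf D$, and therefore
$$J^{b+i}\cong\bigoplus_{\dim A/\mathfrak p=d-i}E(\mathfrak p)\qquad(0\le i\le d).\tag{3}$$
The Transfer Theorem, with $n_i=b+i$, gives $e=d$ and assertions 1 and 3. By (2), $\operatorname{Ext}^n_R(k,D)\neq0$ exactly when $n=b+d$. Thus $\operatorname{depth}D=d$.

Finally, the triangles of the resolution express $D$ as an iterated extension of the objects $I_i[-i]=G(J^{b+i})[-b-i]$. By Lemma 1(a), the $i$-th of these has concentration $[b+i,b+i]$. So $D$ has concentration $[b,b+d]$. Every concentration interval of $D$ contains $b$ and $b+d$, because $\operatorname{Ext}^b_R(A,D)$ and $\operatorname{Ext}^{b+d}_R(k,D)$ are nonzero. Thus $\operatorname{id}D=d$. ∎

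## 5. The application to Gorenstein cohomology algebras

Let $(A,\mathfrak m,k)$ be local of dimension $d$, and suppose that $a=\inf R$ is finite. The DG ring $R$ is *Gorenstein* if $\operatorname{id}R<\infty$; it is then dualizing over itself. The graded ring $H$ is *Gorenstein* if it has finite injective dimension as a graded module over itself.

The ring $H$ is finite over $A$, and the ideal $H^{<0}$ is nilpotent. So $H$ is Cohen–Macaulay exactly when every $H^n$ is a maximal Cohen–Macaulay (MCM) $A$-module, where we count the zero module as MCM.

**Theorem C** [M1, Theorem 1.3]. *The following are equivalent.*

*(i) $R$ is Gorenstein and $H$ is Cohen–Macaulay.*

*(ii) $H$, with zero differential, is a Gorenstein DG ring.*

*(iii) $H$ is a Gorenstein graded ring.*

*(iv) Every $H^n$ is MCM, $H^a$ is a canonical $A$-module, and $H\cong\operatorname{Hom}_A(H,H^a)[-a]$ as graded $H$-modules.*

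We use two further textbook facts [BH, §§3.3, 3.5].

- Over a Cohen–Macaulay local ring, a finite module $\omega$ is canonical if and only if $\mu^i(\mathfrak m,\omega)=\delta_{id}$. It then has finite injective dimension, and $\operatorname{Ext}_A^{>0}(N,\omega)=0$ for every MCM module $N$.
- A nonzero finite module $N$ has $H^s_\mathfrak m(N)\neq0$ for $s=\operatorname{depth}N$ and for $s=\dim N$.

Note also that, for $E$ injective, the graded $H$-module $\operatorname{Hom}_A(H,E)$ is injective, since it represents the functor $L\mapsto\operatorname{Hom}_A(L^0,E)$.

*Proof.* **(i)⇒(iv).** Take $D=R$ in §4. By (1) and (3), we have $\operatorname{Ext}^n_R(N,R)=0$ for all $A$-modules $N$ and all $n>a+d$. If $N$ is finite and $x\in\mathfrak m$ is $N$-regular, there is an exact sequence of finite modules
$$\operatorname{Ext}^n_R(N,R)\xrightarrow{x}\operatorname{Ext}^n_R(N,R)\to\operatorname{Ext}^{n+1}_R(N/xN,R).$$
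Nakayama's lemma and induction on depth give vanishing for $n>a+d-\operatorname{depth}N$. In particular,
$$\operatorname{Ext}^n_R(H^j,R)=0\quad\text{for all }j\text{ and all }n>a.\tag{4}$$
For $j=0$, this says that $J[a]$ is a minimal injective resolution of $H^a(J)=H^a$. By (3), $H^a$ is canonical.

Now let $X=R[j]$. The object $\tau^{>0}X$ is a finite extension of the modules $H^{j+l}[-l]$ with $l\ge1$. By (4), $\operatorname{Ext}^n_R(\tau^{>0}X,R)=0$ for $n\ge a$. Together with (S1), this gives
$$H^{a-j}=\operatorname{Ext}^a_R(X,R)\cong\operatorname{Ext}^a_R(\tau^{\le0}X,R)=\operatorname{Hom}_A(H^j,H^a).$$
Up to sign, this map is given by multiplication in $H$. So the $H$-linear map $H\to\operatorname{Hom}_A(H,H^a)[-a]$ that sends $1$ to the projection onto $H^a$ is bijective.

**(iv)⇒(iii).** Apply $\operatorname{Hom}_A(H,-)[-a]$ to a finite injective resolution of $H^a$. Since $\operatorname{Ext}^{>0}_A(H,H^a)=0$, the result is a finite graded injective resolution of $H$.

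**(iii) implies that $R$ is Gorenstein.** Let $X$ be a DG module with bounded cohomology $L$, and let $S\subset L$ be the annihilator of $H^{<0}$. Extend each injective envelope $S^n\to E_n$ to $L^n$. By Lemma 1(a), these maps define a morphism to a finite sum,
$$X\to I=\bigoplus_nG(E_n)[-n].$$

The module $H(I)$ is bounded and graded injective. On the annihilators of $H^{<0}$, the map $L\to H(I)$ is the sum of the envelopes $S^n\to E_n$. In any bounded graded module this annihilator is essential, since it contains the lowest nonzero component of every nonzero graded submodule. Hence $L\to H(I)$ is a graded injective envelope, and the cone of $X\to I$ has bounded cohomology $H(I)/L$.

Start with $X=R$ and iterate. On cohomology this constructs the minimal graded injective resolution of $H$, so by (iii) it stops. Thus $R$ is a finite extension of shifts of objects $G(E)$, and $\operatorname{id}R<\infty$.

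The last two steps prove **(iv)⇒(i)**. The last step, applied to the DG ring $H$, proves **(iii)⇒(ii)**.

**(ii)⇒(iv).** We may take $R=H$. By (i)⇒(iv), it suffices to show that $H$ is Cohen–Macaulay. Here $E_R(\mathfrak p)=\operatorname{Hom}_A(H,E(\mathfrak p))$.

Tensor over $A$ with the Čech complex on generators of $\mathfrak m$. By (S2), this kills $E_R(\mathfrak p)$ in $\mathsf D(H)$ for $\mathfrak p\ne\mathfrak m$, and it fixes $E_R(\mathfrak m)$. By Theorem B, it therefore sends $H$ to $I_d[-d]$. Since $H$ has zero differential, taking cohomology gives an isomorphism of graded $H$-modules
$$\bigoplus_sH^s_\mathfrak m(H)[-s]\cong\operatorname{Hom}_A(H,E(\mathfrak m))[-a-d].$$
The right side is indecomposable, because its ring of degree-zero endomorphisms is $\operatorname{End}_A(E(\mathfrak m))$. So only one $H^s_\mathfrak m(H)$ is nonzero, and $\operatorname{depth}_AH=\dim_AH=d$. ∎

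## References

[B] H. Bass, *On the ubiquity of Gorenstein rings*, Math. Z. 82 (1963), 8–28.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[Mat] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[M1] H. Minamoto, *On commutative differential graded algebras*, arXiv:1903.07514. Journal version: Israel J. Math. 242 (2021), 1–36. Theorem numbers refer to the arXiv version.

[M2] H. Minamoto, *Resolutions and homological dimensions of DG-modules*, arXiv:1802.01994.

[RD] R. Hartshorne, *Residues and Duality*, Lecture Notes in Mathematics 20, Springer, 1966.

[S] L. Shaul, *Injective DG-modules over non-positive DG-rings*, arXiv:1709.01479.

[Y] A. Yekutieli, *Duality and tilting for commutative DG rings*, arXiv:1312.6411.
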